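\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,textwidth=15cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\Oe}{\Omega_{\epsilon}}
\newcommand{\Ge}{\Gamma_{\epsilon}}
\newcommand{\nae}{\nabla_{\epsilon}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dve}{\operatorname{div}_{\epsilon}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
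\newcommand{\cV}{\mathcal{V}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Homogenization of flow and slow reactive transport in a porous medium with a free microscopic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Stokes flow and the transport of reacting species in a porous medium whose pore walls grow and dissolve. The normal velocity at each point of a wall is a nonlinear function of the concentrations at that point. The walls have arbitrary smooth shape, and there is no curvature term. Diffusion is of order $\e^2$ and advection of order $\e$, so both compete with the reactions inside each pore. We derive a two-scale model which consists of one free boundary problem for every macroscopic point, coupled by Darcy's law. On every time interval on which this model has a regular solution, the microscopic problem is uniquely solvable for small $\e$. Geometry, concentrations and velocity are approximated in the maximum norm with the sharp error $O(\e)$. Near a stable chemical equilibrium this holds uniformly for all times. The macroscopic boundary conditions are periodic.
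\end{abstract}

\section{Introduction}

When a mineral precipitates or dissolves in a porous medium, the solute moves the pore walls, the walls redirect the flow, and the flow redistributes the solute. At the scale $\e$ of the pores this is a free boundary problem on about $\e^{-n}$ cells. Effective models have been obtained by formal expansions, from sharp interfaces \cite{vN} and from phase fields \cite{BvWP}. To justify such a model, one has to construct the microscopic solution on a time interval which does not shrink with $\e$, and to control the unknown geometry in every cell.

Gahn, Neuss-Radu and Pop \cite{GNP} homogenized a nonlinear transport problem with diffusion of order $\e^2$ and advection of order $\e$. In this scaling the Damk\"ohler and P\'eclet numbers of a pore are of order one. They describe the pore space as the image of a periodic domain under a \emph{given} map $S_\e$, and the velocity is given too. They leave open the coupled problem, in which $S_\e$ has to be found and estimated. Here we solve that problem for transport coupled to Stokes flow, for as long as the limit model stays regular.

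The use of a periodic reference domain goes back to \cite{Peter}; further results for prescribed motions are in \cite{Eden19,WPStokes}. Most results for unknown motions reduce each grain to one scalar. Spherical grains, driven by an averaged reaction rate, are treated in \cite{GP,WP}, together with Stokes flow in \cite{GPPW}, and in dilute regimes in \cite{EH}. In \cite{EM} the grains have general shape but move by a height which is constant on each grain. Eden and H\"ofer \cite{EH} describe the case of a local, unaveraged velocity law as currently out of reach. The closest result with changes of shape is due to Eden \cite{Eden26}. It concerns osmotic membranes around isolated, slowly diffusing inclusions, without flow. Surface tension makes the interface equation parabolic, and convergence is obtained along subsequences, for short times and small deformations. At a fixed scale, Stefan problems with a kinetic law are studied in \cite{FH,YL}.

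With slow diffusion the concentration varies by order one along each wall. Thus even a sphere loses its shape at leading order, and the geometry cannot be reduced to finitely many parameters. This causes two difficulties. The interface solves a first-order Hamilton--Jacobi equation, which has no smoothing and requires pointwise bounds. The pressure, however, couples all cells instantly, and the energy estimate for the flow only bounds an average over the cells. Passing from this average to a single cell costs a factor $\e^{-n/2}$.

We therefore look for the \emph{exact} solution in the form $u(t,x,x/\e)$, with a profile $u(t,x,y)$ depending on $\e$. The profile solves a system in which $\e\nabla$ is replaced by $\nabla_y+\e\nabla_x$. This is the singular system method of geometric optics \cite{JMR}, and it is related to the shift method in linear homogenization \cite{ZP}. Derivatives in $x$ are an infinitesimal form of the shifts in \cite{GNP}. Estimating sufficiently many of them in $L^2$ gives bounds in every cell. We combine this with a transformation of Hanzawa type \cite{Hanzawa} and with conormal Sobolev spaces, as used for boundary layers in \cite{MR}.

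Section \ref{sec:model} contains the microscopic model and the system for the profiles. Section \ref{sec:est} gives uniform estimates for flow, transport and interface, and Section \ref{sec:stab} combines them into a stability theorem. The homogenization results are proved in Section \ref{sec:macro}, and their scope is discussed in Section \ref{sec:concl}.

\subsection{Original contributions}

We obtain the following results, in every dimension $n\geq2$ and for interface velocities of either sign:
\begin{enumerate}[label=-]
\item A nonlinear stability theorem for the coupled system which is uniform in $\e$, including $\e=0$, see Theorem \ref{thm:stab};
\item Local existence and uniqueness for the two-scale free boundary model, see Proposition \ref{prop:local} and Remark \ref{rem:sharp};
\item Existence, uniqueness and an $O(\e)$ error estimate for the microscopic problem on every interval on which the two-scale solution is regular, without smallness of the time, the data or the deformation, see Theorem \ref{thm:main};
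\item Global existence and an error estimate uniform in time near a stable chemical equilibrium, see Theorem \ref{thm:global}.
\end{enumerate}
The limit model is \eqref{eq:limit}--\eqref{eq:darcy}. Its cells $Y(t,x)$ are unknowns. They communicate through the macroscopic pressure, so $x$ is no longer just a parameter, as it is in \cite{GNP}.

\section{The microscopic model}\label{sec:model}

Let $n\ge2$ and $\e^{-1}\in\mathbb N$. The macroscopic domain $\Omega$ and the cell $Y$ are both the torus $\R^n/\Z^n$. Let $Y^*\subset Y$ be open with smooth boundary $\Gamma\neq\emptyset$, and assume that its periodic lift $E\subset\R^n$ is connected. The solid need not be connected. We put
\[
\Oe:=\{x\in\Omega: x/\e\in E\},\qquad \Ge:=\partial\Oe,\qquad \omega:=\Omega\times Y^*,\qquad \Sigma:=\Omega\times\Gamma .
\]
The unknown pore space is $\Oe(t)=S_\e(t,\Oe)$. Its boundary $\Ge(t)$ has outer unit normal $\nu$ and normal velocity $V_\e$. \textbf{Problem P} is to find $\Oe(t)$, concentrations $\tilde u_\e\in\R^M$, a velocity $\tilde q_\e$ and a pressure $\tilde p_\e$ with
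\begin{equation}\label{eq:P}
\begin{aligned}
\partial_t\tilde u_{\e,i}-\nabla\cdot(\e^2d_i\nabla\tilde u_{\e,i}-\e\tilde q_\e\tilde u_{\e,i})&=f_i(\tilde u_\e)&&\text{in }\Oe(t),\\
-\e^2\Delta\tilde q_\e+\nabla\tilde p_\e=b(x,\tilde u_\e),\qquad\nabla\cdot\tilde q_\e&=0&&\text{in }\Oe(t),\\
\e^2d_i\nabla\tilde u_{\e,i}\cdot\nu=\e g_i(\tilde u_\e,\nu),\qquad\tilde q_\e&=0&&\text{on }\Ge(t),\\
V_\e&=\e R(\tilde u_\e,\nu)&&\text{on }\Ge(t),
\end{aligned}
\end{equation}
for $i=1,\dots,M$, and with
\[
S_\e(0,x)=x+\e\Psi^0(x,x/\e),\qquad\tilde u_\e(0,S_\e(0,x))=u^0(x,x/\e).
\]
We make the following \textbf{assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item $\Psi^0\in C^\infty(\overline\omega)^n$, and for each $x$ the map $y\mapsto y+\Psi^0(x,y)$ embeds $\overline{Y^*}$ into $Y$ with positive Jacobian.
\item $u^0\in C^\infty(\overline\omega)^M$. It need not be compatible with the boundary condition.
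\item $d_i>0$, and $f,g,R,b$ are smooth. No growth or sign condition is imposed.
\end{enumerate}

\begin{example}\label{ex}
Consider one solute and a mineral of molar density $c_m$. Take $f=0$, $R(u)=k(1-u^2/u_*^2)$ with $k>0$ and $0<u_*<c_m$, and $g(u)=(c_m-u)R(u)$. The flux condition is then the mass balance at the wall. This is a precipitation and dissolution model as in \cite{vN}, for a fully soluble solid and without change of volume in the reaction.
\end{example}

\begin{definition}\label{def:sol}
A solution of Problem P on $[0,T]$ has the following properties. The maps $S_\e\in C([0,T],C^1(\overline{\Oe}))$ are embeddings, and $t\mapsto S_\e(t)|_{\Ge}\in C^3(\Ge)$ is Lipschitz. The function $\tilde u_\e$ is in $H^1\cap L^\infty$ on the space-time domain, $\tilde q_\e(t)\in H^1_0(\Oe(t))$ and $\tilde p_\e(t)\in L^2(\Oe(t))/\R$. The last equation in \eqref{eq:P} holds almost everywhere and the others hold weakly. Solutions with the same domains $\Oe(t)$ and the same fields are identified.
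\end{definition}

We use four classical facts about a bounded connected domain $O$ in $\R^n$ or in a torus.
\begin{enumerate}[label=(T\arabic*)]
\item If $O$ is Lipschitz, $\dv$ has a bounded right inverse from mean-free $L^2$-functions to $H^1_0$. A functional in $H^{-1}$ which vanishes on solenoidal fields is a gradient, and $\|\pi\|_{L^2/\R}\le C\|\nabla\pi\|_{H^{-1}}$ \cite[Ch.~III]{Galdi}.
\item If $O$ is $C^2$, the no-slip Stokes problem with force in $L^p$, $2\le p<\infty$, has its solution bounded in $W^{2,p}\times W^{1,p}$ \cite[Ch.~IV]{Galdi}.
\item If $O$ is smooth, linear parabolic conormal problems, coupled at order zero, have smooth solutions for smooth coefficients and smooth data vanishing near $t=0$ \cite[Ch.~IV, VII]{LSU}. These depend smoothly on parameters.
\item If $O$ is $C^3$, harmonic extension is bounded $H^{-1/2}(\partial O)\to L^2(O)$, $H^{1/2}(\partial O)\to H^1(O)$ and $C^2(\partial O)\to C^1(\overline O)$. This follows from $H^2$-regularity, duality and Schauder estimates \cite[Ch.~8]{GT}.
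\end{enumerate}

\begin{proposition}\label{prop:unique}
Suppose that for some solution of Problem P the trace of $\tilde u_\e(t)$ on $\Ge(t)$ is Lipschitz uniformly in $t$, and that for some $\vartheta\in L^2(0,T)$
\begin{equation}\label{eq:extra}
\|\nabla\tilde u_\e(t)\|_{L^\infty}\le\vartheta(t),\qquad\|\chi\,\partial_t\tilde u_\e(t)\|_{L^2}\le\vartheta(t)\|\chi\|_{H^1}\quad\text{for all }\chi\in H^1(\Oe(t)).
\end{equation}
Then this is the only solution.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\e$. The index $2$ refers to the given solution, $1$ to another one, and $\delta$ denotes their difference. By continuity it suffices to show that agreement at a time $t_0$ persists for a short time.

Let $O=\Oe(t_0)$ and let $N$ be a smooth field transversal to $\partial O$. Near $t_0$ the interfaces are graphs $\{x+h_j(t,x)N(x):x\in\partial O\}$, where $h_j(t_0)=0$ and $h_j$ is Lipschitz in $t$ with values in $C^2$. Extend $h_j$ harmonically and pull both solutions back to $O$ by the $C^1$-diffeomorphisms $X_j=\mathrm{id}+h_jN$. By (T4),
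\[
\|\delta X\|_{H^1}\le C\|\delta h\|_{H^{1/2}},\qquad\|\partial_t\delta X\|_{L^2}\le C\|\partial_t\delta h\|_{H^{-1/2}}.
\]
The velocity law has the form $\partial_th_j=H(x,h_j,\nabla h_j,u_j)$ on $\partial O$. We change first $(h,\nabla h)$, keeping $u_2$ fixed, and then $u$. This gives
\[
\partial_t\delta h=c\cdot\nabla\delta h+c_0\,\delta h+\lambda(t,x,\delta u).
\]
Here $c,c_0$ are Lipschitz in $x$, and $\lambda(t,x,\xi)$ is Lipschitz in $\xi$ and has $W^{1,\infty}$-norm $O(|\xi|)$ in $x$. The flow of $c$ is bi-Lipschitz, so it acts boundedly on $H^{1/2}(\partial O)$. Hence
\[
\|\delta h(t)\|_{H^{1/2}}\le C\int_{t_0}^t\|\delta u\|_{H^1},\qquad\|\partial_t\delta h\|_{H^{-1/2}}\le C\big(\|\delta h\|_{H^{1/2}}+\|\delta u\|_{L^2(\partial O)}\big).
\]
The pulled back boundary flux has the same form as $H$, so its difference obeys the second bound too. By (T2), $\nabla q_j$ and $p_j$ are bounded. Thus $\delta q$ solves the Stokes system of the first geometry with force and divergence bounded in $H^{-1}\times L^2$ by $C(\|\delta X\|_{H^1}+\|\delta u\|_{L^2})$. By (T1), $\|\delta q\|_{H^1}$ has the same bound.

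Now subtract the transport equations so that all differences of coefficients multiply $\partial_tu_2$, $\nabla u_2$ or $f(u_2)$, and test with $\delta u$. The bounds \eqref{eq:extra} survive the pull-back. With the trace inequality we get
\[
\frac d{dt}\int_O\det\nabla X_1\,|\delta u|^2+c\|\delta u\|_{H^1}^2\le C(1+\vartheta^2)\Big(\|\delta u\|_{L^2}^2+\int_{t_0}^t\|\delta u\|_{H^1}^2\Big).
\]
Gronwall's inequality gives $\delta u=0$, and then $\delta h=0$ and $\delta q=0$.
\end{proof}

\subsection{Transformation to a fixed two-scale domain}

From now on we also allow $\e=0$. On $\omega$ we write $\nae:=\nabla_y+\e\nabla_x$, with associated divergence $\dve$.

Let $\rho(y):=\operatorname{dist}(y,\Gamma)$, which is smooth for $\rho\le3\rho_0$. We extend the outer normal of $Y^*$ by $\nu_0:=-\theta(\rho)\nabla\rho$, where $\theta$ is a cut-off function equal to $1$ on $[0,\rho_0]$ and to $0$ beyond $2\rho_0$. We fix a further cut-off function $\zeta(y)$, supported in $\{\rho<\rho_0\}$ and equal to $1$ near $\Gamma$. For $k=1,\dots,n$ let
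\[
z_k:=e_k-\nu_{0,k}\nu_0,\qquad Z_k:=z_k\cdot\nae,\qquad Z_{n+k}:=\partial_{x_k},\qquad\partial_\nu:=\nu_0\cdot\nae .
\]
All $Z_k$ are tangent to $\Sigma$. With $Z':=(Z_1,\dots,Z_n)$ we have $\nae=Z'+\nu_0\partial_\nu$. The commutators $[Z_k,\nae]$ are smooth combinations of the components of $\nae$. On $\supp\zeta$, the commutators $[Z_k,Z_l]$ and $[Z_k,\partial_\nu]$ are smooth combinations of $Z_1,\dots,Z_n$, because $[z_k,z_l]$ and $[z_k,\nu_0]$ are orthogonal to $\nu_0$ there.

We seek $S_\e(t,x)=x+\e\Psi(t,x,x/\e)$ and set
\[
F:=I+\nae\Psi,\quad J:=\det F,\quad A:=F^{-1}F^{-T},\quad P:=J^{-1}F,\quad\nn:=\cof(F)\nu_0 .
\]
On $\supp\zeta$ we also put $\nu:=\nn/|\nn|$ and $a_\nu:=A\nu_0\cdot\nu_0$. There $\nn$ depends only on the restriction of $F$ to $\nu_0^\perp$, so
\begin{equation}\label{eq:cof}
\nn=\cof(I+Z'\Psi)\nu_0 .
\end{equation}
Let $u$ and $q=Pv$ be the profiles of $\tilde u_\e\circ S_\e$ and $\tilde q_\e\circ S_\e$. Let $\mathring H_\e$ be the closure of $C_c^\infty(\omega)$ in the norm $\|w\|_{L^2}+\|\nae w\|_{L^2}$, and define
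\begin{align*}
\cV_\e&:=\{v\in\mathring H_\e^n:\dve v=0\}\qquad(\e>0),\\
\cV_0&:=\Big\{v\in\mathring H_0^n:\dv_yv=0,\ \dv_x\int_{Y^*}v\,dy=0\Big\}.
\end{align*}
By the Piola identity the Stokes system becomes: find $v\in\cV_\e$ with
\begin{equation}\label{eq:stokes}
\langle\cA v,\chi\rangle:=\int_\omega J\,\nae(Pv)A:\nae(P\chi)=\int_\omega F^Tb(x+\e\Psi,u)\cdot\chi\qquad\text{for all }\chi\in\cV_\e .
\end{equation}
We denote its solution, given by Lemma \ref{lem:stokes}, by $v=\cS_\e(\Psi,u)$. With this $v$ let
\[
B_i:=J^{-1}v-F^{-1}\partial_t\Psi-d_iA\nae\log J,\qquad\gamma:=\frac{\zeta A\nu_0}{a_\nu},\qquad G_i(y,F,u):=\frac{\zeta g_i(u,\nu)}{d_i\sqrt{a_\nu}} .
\]
The chain rule turns the other equations into \textbf{Problem P$_T$}: find $(\Psi,u)$ with initial value $(\Psi^0,u^0)$ and
\begin{equation}\label{eq:PT}
\begin{aligned}
\cP_\e(\Psi,u)_i:=\partial_tu_i-d_i\dve(A\nae u_i)+B_i\cdot\nae u_i-f_i(u)&=0&&\text{in }\omega,\\
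\cQ_\e(\Psi,u):=\zeta\partial_\nu u+\gamma\cdot Z'u-G(y,F,u)&=0&&\text{on }\Sigma,\\
\partial_t\Psi\cdot\nn-|\nn|R(u,\nu)&=0&&\text{on }\Sigma.
\end{aligned}
\end{equation}
The macroscopic \textbf{Problem P$_M$} is the case $\e=0$. In that case \eqref{eq:stokes} is the two-pressure Stokes system, cf.\ \cite{Allaire}.

For $\e>0$ and $x\in\Omega$ we call $\{(x+\e y,y):y\in E\}$ a \emph{leaf}. It is a copy of the bounded domain $E_\e:=E/\e^{-1}\Z^n$, and $\nae$ is the ordinary gradient on it. Problem P corresponds to the leaf $x=0$. For $\e=0$ the leaves are the sets $\{x\}\times Y^*$.

\section{\textit{A priori} estimates}\label{sec:est}

All constants below are independent of $\e$. We write $\|\cdot\|$ for the norm of $L^2(\omega)$, and $Z^\beta$ for a product of $|\beta|$ of the fields $Z_1,\dots,Z_{2n}$. The spaces $H^{s,k}=H^{s,k}_\e$ are defined by
\[
\|w\|_{s,k}^2:=\sum_{|\beta|\le s}\sum_{l\le k}\|Z^\beta\nae^lw\|^2\quad(k=0,1,2),\qquad\|w\|_{s,-1}^2:=\sum_{|\beta|\le s}\|Z^\beta w\|_{\mathring H_\e'}^2 .
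\]
A norm with $s=-1$ is read as zero. Reordering $Z^\beta$ and $\nae^l$ gives equivalent norms. Locally in $y$, the substitution $x\mapsto x-\e y$ reduces these spaces to the case $\e=0$. Reflection at $\Gamma$ and Friedrichs mollification therefore give smooth approximations which converge in all $H^{s,k}$, $k\geq0$, to which a function belongs.

With Lebesgue and Sobolev spaces in time taken over $(0,t)$, we use
\begin{align*}
\bV^s_t&:=L^\infty H^{s,1}\cap L^2H^{s,2},\qquad\bW^s_t:=L^\infty H^{s,1}\cap H^1H^{s,0},\qquad\bU^s_t:=\bV^s_t\cap\bW^s_t,\\
\bX^s_t&:=\{\Psi\in L^\infty H^{s,2}:\partial_t\Psi\in L^\infty H^{s,1}\cap L^2H^{s-1,2}\}.
\end{align*}
Bulk and boundary data, the latter extended to $\omega$, are measured by
\[
\|(\varphi,\psi)\|^2_{\bD^s_t}:=\|\psi(0)\|_{s,0}^2+\int_0^t\|\varphi\|_{s,0}^2+\|\psi\|_{s,1}^2+\|\partial_t\psi\|_{s,0}^2 .
\]
The index $t$ is omitted for $t=T$. Throughout, $m:=n+1$ and $\sigma\ge2m$.

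\begin{lemma}\label{lem:prod}
\begin{enumerate}[label=(\roman*)]
\item $\|w\|_{C^0(\overline\omega)}^2\le C\|w\|_{m,0}\|w\|_{m,1}$, and $\|w\|_{0,1}$ is equivalent to $\|\nae w\|+\|w\|_{L^2(\Sigma)}$.
\item Let $|\alpha|\le\sigma$, $|\beta|\le j\le\sigma$ and $|\alpha|+|\beta|\le j+1$. Then
\begin{gather*}
\|Z^\alpha a\,Z^\beta w\|\le C\min\big\{\|a\|_{\sigma,1}\|w\|_{j,0},\ \|a\|_{\sigma,0}\|w\|_{j,0}^{1/2}\|w\|_{j,1}^{1/2}\big\},\\
\|Z^\alpha a\,Z^\beta w\|_{0,-1}\le C\|a\|_{\sigma,0}\|w\|_{j,0}.
\end{gather*}
\item $H^{\sigma,1}$, $\bV^\sigma$ and $\bW^\sigma$ are Banach algebras. On each of them, composition with a smooth function $\Phi$ is bounded and Lipschitz on bounded sets. Moreover,
\[
\|aw\|_{\sigma,2}\le C(\|a\|_{\sigma,1}\|w\|_{\sigma,2}+\|a\|_{\sigma,2}\|w\|_{\sigma,1}),\qquad\|\Phi(a)\|_{\sigma,2}\le C(\|a\|_{\sigma,1})(1+\|a\|_{\sigma,2}).
\]
\end{enumerate}
\end{lemma}

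\begin{proof}
Let $\Sigma_r:=\Omega\times\{\rho=r\}$ for $r\le2\rho_0$. Derivatives along $\Sigma_r$, and all derivatives in $\{\rho>2\rho_0\}$, are smooth combinations of the $Z_k$. Since $m>n$, Sobolev's inequality gives
\begin{equation}\label{eq:slice}
\|w\|_{L^\infty(\Sigma_r)}\le C\sum_{|\beta|\le m}\|Z^\beta w\|_{L^2(\Sigma_r)},
\end{equation}
and the same on $\{\rho>2\rho_0\}$. Because $\int_\Omega w\nabla_xw\,dx=0$, the gradient of $y\mapsto\|w(\cdot,y)\|_{L^2(\Omega)}$ is bounded by $\|\nae w(\cdot,y)\|_{L^2(\Omega)}$. The trace and Poincar\'e inequalities on $Y^*$, applied to this function, give the equivalence in (i) and
\begin{equation}\label{eq:agmon}
\sup_r\|w\|^2_{L^2(\Sigma_r)}\le C\|w\|\,\|w\|_{0,1}.
\end{equation}
Together with \eqref{eq:slice} this proves (i).

In (ii), either $|\alpha|\le\sigma-m$ or $|\beta|\le j-m$. On each $\Sigma_r$ we apply \eqref{eq:slice} to the factor with $m$ spare derivatives. In the integral over $r$ we apply \eqref{eq:agmon} to the derivatives of $a$, to those of $w$, or to the test function. This gives the three bounds. In $\{\rho>2\rho_0\}$ the first step suffices.

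For (iii), in each term of the chain rule for $Z^\beta\Phi(a)$ or $Z^\beta\nae\Phi(a)$, all but at most one of the factors $Z^\alpha a$ are bounded by (i). The remaining product is covered by (ii). Thus $\Phi(a)$ is bounded in $H^{\sigma,1}$. The other bounds follow from the product rule and (ii), and Lipschitz continuity follows from $\Phi(a+w)-\Phi(a)=\int_0^1\Phi'(a+\tau w)\,d\tau\,w$.
\end{proof}

Functions which are smooth only near the range of their arguments, such as $F\mapsto F^{-1}$, are cut off outside a neighborhood of that range.

\subsection{Estimates for flow and transport}

In the Stokes system the pressure is of order $\e^{-1}$ relative to the other terms. We avoid it by differentiating along flows which preserve $\cV_\e$.

\begin{lemma}\label{lem:stokes}
Let $\|F\|_{\sigma,1}\le K$, $\det F\ge1/K$ and $\ell\in H^{\sigma,-1}$. There is a unique $v\in\cV_\e$ with $\cA v=\ell$ on $\cV_\e$, and $\|v\|_{\sigma,1}\le C(K)\|\ell\|_{\sigma,-1}$. The operator $\cA:H^{\sigma,1}\to H^{\sigma,-1}$ is bounded and depends Lipschitz continuously on such $F$.
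\end{lemma}

\begin{proof}
By Lemma \ref{lem:prod}, multiplication by $P^{\pm1}$ is bounded on $H^{0,1}$. Hence $\langle\cA v,v\rangle\ge c\|Pv\|^2_{0,1}\ge c\|v\|_{0,1}^2$, and the Lax--Milgram lemma applies. With $\mathbf S:=J\nae(Pv)A$, the operator is
\[
\cA v=-P^T\dve\mathbf S=-\dve(P^T\mathbf S)+\mathbf S:\nae P .
\]
Lemma \ref{lem:prod}(ii) now gives boundedness and Lipschitz dependence. It also gives
\begin{equation}\label{eq:comA}
\|[Z^\beta,\cA]v\|_{0,-1}\le C\|v\|_{j-1,1}\qquad(|\beta|=j\le\sigma),
\end{equation}
since in the commutator at most $j-1$ of the fields act on $v$.

For $k\le n$ let $\phi_\tau$ be the flow of $z_k$, and let $\Theta_\tau(x,y):=(x+\e(\phi_\tau(y)-y),\phi_\tau(y))$. This map preserves $\Sigma$ and every leaf. Therefore the Piola transformation
\[
T_\tau v:=\det(\nabla\phi_\tau)(\nabla\phi_\tau)^{-1}\,v\circ\Theta_\tau
\]
preserves the conditions $v|_\Sigma=0$ and $\dve v=0$. For $\e=0$ it also preserves the cell mean of such fields, because
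\[
\int_{Y^*}(T_\tau v-v)\,dy=\int_{Y^*}\nabla(\phi_{-\tau}-\mathrm{id})\,v\,dy=0 .
\]
For $k>n$ let $T_\tau$ be the translation in $x_{k-n}$. In all cases $T_\tau\cV_\e=\cV_\e$, and the generator $\cL_k$ is $Z_k$ plus a smooth matrix.

Test the equation with a product of $j$ generators applied to $\chi\in\cV_\e$ and integrate by parts. By \eqref{eq:comA},
\[
|\langle\cA\cL^\beta v,\chi\rangle|\le C(\|\ell\|_{j,-1}+\|v\|_{j-1,1})\|\chi\|_{0,1}.
\]
The choice $\chi=\cL^\beta v\in\cV_\e$ and induction on $j$ give the estimate. Each step is justified by first replacing the last generator by $(T_\tau-I)/\tau$.
\end{proof}

Next we consider, with $\gamma=\zeta A\nu_0/a_\nu$ and a constant matrix $L$, the linear problem
\begin{equation}\label{eq:lin}
\begin{aligned}
\partial_tw_i-d_i\dve(A\nae w_i)+B_i\cdot\nae w_i-(Lw)_i&=\varphi_i&&\text{in }\omega,\\
\partial_\nu w+\gamma\cdot Z'w-\Lambda w&=\psi&&\text{on }\Sigma,\qquad w(0)=0 .
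\end{aligned}
\end{equation}

\begin{lemma}\label{lem:par}
Let $A=A^T\ge I/K$. Let $T$, $|L|$, the norms of $A,\Lambda$ in $\bW^\sigma$ and those of $B_i$ in $L^\infty H^{\sigma,0}$ be at most $K$. For $0\le j\le\sigma$ and $(\varphi,\psi)\in\bD^j$, problem \eqref{eq:lin} has a unique solution $w\in\bU^j$, and
\[
\|w\|_{\bU^j_t}\le C(K)\|(\varphi,\psi)\|_{\bD^j_t}\qquad(t\le T).
\]
\end{lemma}

\begin{proof}
Assume first that coefficients and data are smooth and that the data vanish near $t=0$. By (T3) on each leaf, there is a smooth solution. Let $\vartheta:=1+\|\partial_tA\|_{\sigma,0}+\|\partial_t\Lambda\|_{\sigma,0}$.

\emph{Step 1: second derivatives.} Let $B_i,L,\Lambda$ be zero for the moment and drop the index $i$. The boundary condition reads $A\nae w\cdot\nu_0=a_\nu\psi$. With $X:=a_\nu\psi\nu_0$ we thus have
\[
\int_\omega A\nae w\cdot\nae\chi=\int_\omega\dve(X-A\nae w)\chi+\int_\omega X\cdot\nae\chi .
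\]
Take $\chi=Z_k^*Z_kw$ for $k\le n$. Since $Z_kA$ is bounded, this bounds $\|\nae Z'w\|$ by the right side of
\begin{equation}\label{eq:ell}
\|w\|_{0,2}\le C\big(\|\dve(A\nae w)\|+\|\psi\|_{0,1}+\|w\|_{0,1}\big).
\end{equation}
Further, $\nae^2w=\nu_0\otimes\nu_0\,\partial_\nu^2w+O(|\nae Z'w|+|\nae w|)$. Ellipticity gives
\[
|\nae^2w|\le C\big(|A:\nae^2w|+|\nae Z'w|+|\nae w|\big).
\]
By Lemma \ref{lem:prod}(ii), $\|\nae A\,\nae w\|\le C\|w\|_{0,1}^{1/2}\|w\|_{0,2}^{1/2}$, which can be absorbed. This proves \eqref{eq:ell}.

\emph{Step 2: the case $j=0$.} Multiplication by $\partial_tw$ gives
\begin{multline*}
\|\partial_tw\|^2+d\,\frac d{dt}\int_\omega\Big(\frac12A\nae w-X\Big)\cdot\nae w\\
=\int_\omega(\varphi+d\dve X)\partial_tw+d\int_\omega\Big(\frac12\partial_tA\,\nae w-\partial_tX\Big)\cdot\nae w .
\end{multline*}
Here $\|\partial_tA\,\nae w\|\le C\vartheta\|w\|_{0,2}$, $\|\partial_tX\|\le C(\|\partial_t\psi\|+\vartheta\|\psi\|_{0,1})$ and $\|\psi(t)\|^2\le2\int_0^t\|\psi\|\|\partial_t\psi\|$. With \eqref{eq:ell} and Young's inequality we obtain
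\begin{equation}\label{eq:energy}
\|w\|^2_{\bU^j_t}\le C\int_0^t\|\varphi\|_{j,0}^2+\|\psi\|_{j,1}^2+\vartheta^2\|w\|_{j,1}^2+\|\partial_t\psi\|_{j,0}\big(\|\psi\|_{j,0}+\|w\|_{j,1}\big)
\end{equation}
for $j=0$. The terms with $B_i,L,\Lambda$ can be added to the data and absorbed, since
\[
\|B_i\cdot\nae w\|\le C\|w\|_{0,1}^{1/2}\|w\|_{0,2}^{1/2},\qquad\|\partial_t(\Lambda w)\|\le C(\|\partial_tw\|+\vartheta\|w\|_{0,1}).
\]

\emph{Step 3: higher derivatives.} For $|\beta|=j$, the function $Z^\beta w$ solves \eqref{eq:lin} with data $Z^\beta\varphi+\varphi_\beta$ and $Z^\beta\psi+\psi_\beta$. In the commutator $\varphi_\beta$, at most $j-1$ fields act on $\nae w$ or $\nae^2w$. The commutator $\psi_\beta$ contains no normal derivative. It is a smooth combination of two kinds of terms. The first is $Z^\alpha\Lambda\,Z^{\beta'}w$ with $|\beta'|<j$. The second is $Z^\alpha\gamma\,Z^{\beta'}w$ or $Z^{\beta'}w$, where $|\beta'|\le j$ and $Z^{\beta'}$ contains one of $Z_1,\dots,Z_n$. In all of them $|\alpha|\le j$ and $|\alpha|+|\beta'|\le j+1$. Lemma \ref{lem:prod}(ii) gives
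\begin{equation}\label{eq:comP}
\|\varphi_\beta\|+\|\psi_\beta\|_{0,1}\le C\|w\|_{j-1,2},\qquad\|\partial_t\psi_\beta\|\le C(\|\partial_tw\|_{j,0}+\vartheta\|w\|_{j,1}).
\end{equation}
Apply Step 2 and sum over $\beta$. The norm $\|\partial_tw\|_{j,0}$ enters only linearly and is absorbed. By induction \eqref{eq:energy} holds for all $j\le\sigma$. Gronwall's inequality yields
\[
\|w\|_{\bU^j_t}\le C\big(\|\varphi\|_{L^2H^{j,0}}+\|\psi\|_{L^2H^{j,1}}+\|\partial_t\psi\|_{L^1H^{j,0}}\big).
\]

\emph{Step 4: general data.} Extend the data by zero to $t<0$, mollify them in time with a kernel supported in $t>0$, and smooth them in space. Smooth the coefficients as well. The last norm above is then at most $\|\psi(0)\|_{j,0}+\|\partial_t\psi\|_{L^1H^{j,0}}+o(1)$. A weak limit of the solutions solves \eqref{eq:lin} and satisfies the claimed bound. Uniqueness follows by testing with $w$.
\end{proof}

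\subsection{Estimates for the free boundary}

By \eqref{eq:cof}, the velocity law makes sense on every $\Sigma_r$ near $\Sigma$. We solve it on all of them at once. This extends the motion into the bulk without loss of derivatives.

\begin{lemma}\label{lem:HJ}
Let $s\ge2m+1$, $T\le K$ and $\|\bar a\|_{\bV^s}\le K$. Let $\Phi(y,\bar a,\xi)$ be smooth and vanish if $\xi=0$ or $y\notin\supp\zeta$. There are $\delta_1,C>0$ such that, for $w,r\in\bV^s$ with $\|w\|_{\bV^s}+\|r\|_{L^2H^{s,2}}\le\delta_1$, the problem
\[
\partial_th=\Phi(y,\bar a,\xi)+r\quad\text{in }\omega,\qquad\xi=(h,Z'h,w),\qquad h(0)=0
\]
has a unique solution $h\in\bX^s$, and
\begin{equation}\label{eq:h1}
\|h(t)\|_{s,2}+\|\partial_th(t)-r(t)\|_{s,1}\le C\big(\|w\|_{\bV^s_t}+\|r\|_{L^2H^{s,2}}\big).
\end{equation}
For two functions $w_1,w_2$ and the same $r$,
\begin{equation}\label{eq:h2}
\|(h_1-h_2)(t)\|_{s-1,2}+\|\partial_t(h_1-h_2)(t)\|_{s-1,1}\le C\|w_1-w_2\|_{\bV^{s-1}_t}.
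\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=s-1$. If $\partial_t\eta=c\cdot Z'\eta+\varphi$ and $c$ is supported in $\supp\zeta$, then
\begin{equation}\label{eq:transport}
\frac d{dt}\|\eta\|_{\sigma,2}\le C\|c\|_{\sigma,2}\|\eta\|_{\sigma,2}+\|\varphi\|_{\sigma,2}.
\end{equation}
Indeed, $c\cdot Z'$ is tangent to $\Sigma$ and has bounded divergence. Its commutator with $\nae^2$ consists of $\nae c\,\nae^2\eta$, $\nae^2c\,\nae\eta$ and lower terms. Its commutator with $Z^\beta$ consists of terms $Z^\alpha c\,Z^{\beta'}$ with $|\alpha|,|\beta'|\le\sigma$ and $|\alpha|+|\beta'|\le\sigma+1$. Lemma \ref{lem:prod}(ii) covers all of them.

Let $\bar a,w,r$ be smooth. The equation is of first order on each closed manifold $\Sigma_\varrho$, $\varrho<\rho_0$, and it reads $\partial_th=r$ elsewhere. By the method of characteristics, a smooth solution exists as long as $h$ and its derivatives up to order two along $\Sigma_\varrho$ stay bounded. This is the case while $\|h\|_{s,2}\le1$. During this time, the derivatives of $\Phi$ evaluated at $(y,\bar a,\tau\xi)$, $0\le\tau\le1$, are bounded in $H^{\sigma,1}$. In $H^{\sigma,2}$ they are bounded by $C\vartheta$, where $\vartheta:=1+\|\bar a\|_{s,2}+\|w\|_{s,2}\in L^2(0,T)$.

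Writing $\Phi=\int_0^1\Phi_\xi(y,\bar a,\tau\xi)\,d\tau\,\xi$ gives a linear transport equation for $h$. Let $p$ denote the argument $Z'h$. Differentiation gives
\[
\partial_tZ_kh=\Phi_p\cdot Z'Z_kh+\Phi_p\cdot[Z_k,Z']h+\Phi_hZ_kh+\Phi_wZ_kw+\Phi_{\bar a}Z_k\bar a+\Phi_y\cdot Z_ky+Z_kr,
\]
where $\Phi_{\bar a}$ and $\Phi_y$ vanish at $\xi=0$. In both equations the source is bounded in $H^{\sigma,2}$ by
\[
C\big(\vartheta\|h\|_{s,2}+\vartheta\|w\|_{s,1}+\|w\|_{s,2}+\|r\|_{s,2}\big).
\]
Now \eqref{eq:transport} and Gronwall's inequality bound $h$ as in \eqref{eq:h1}. For small $\delta_1$ the solution therefore exists up to $T$. The bounds for $\partial_th$ are read off the equation.

For general data we approximate. The functions $h$ and $Z'h$ are bounded in $H^1((0,T)\times\omega)$, so a subsequence converges almost everywhere and we can pass to the limit. Finally, $h_1-h_2$ solves a linear transport equation with the coefficients $\int_0^1\Phi_\xi(y,\bar a,\xi_2+\tau(\xi_1-\xi_2))\,d\tau$. Hence \eqref{eq:transport} gives \eqref{eq:h2} and uniqueness.
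\end{proof}

\section{A two-scale stability result}\label{sec:stab}

We show that a small defect in \eqref{eq:PT} can be removed by a correction of the same size. Given a smooth field $N(t,x,y)$ with $N\cdot\nn>0$ on $\supp\zeta$, we write the velocity law as $\cK_\e(\Psi,u)=0$ on $\Sigma$, where
\[
\cK_\e(\Psi,u):=\zeta\,\frac{\partial_t\Psi\cdot\nn-|\nn|R(u,\nu)}{N\cdot\nn}.
\]

\begin{theorem}\label{thm:stab}
For $s\ge2m+1$ and $K\ge1$ there are $\delta_0,C>0$, independent of $\e$ and of $T\le K$, with the following property. Assume that
\[
\|\bar\Psi\|_{\bX^{s+1}},\ \|\bar u\|_{\bU^{s+1}},\ \|N\|_{C^{s+4}},\ \|r_3\|_{L^\infty H^{s,1}}\le K,
\]
that $\det\bar F\ge1/K$, that $N\cdot\bar\nn\ge1/K$ on $\supp\zeta$, and that
\[
\delta:=\|(r_1,r_2)\|_{\bD^s}+\|r_3\|_{L^2H^{s,2}}\le\delta_0 .
\]
Then there are $h\in\bX^s$ and $w\in\bU^s$, vanishing at $t=0$, such that $\Psi=\bar\Psi+hN$ and $u=\bar u+w$ satisfy
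\[
(\cP_\e,\cQ_\e,\cK_\e)(\Psi,u)=(\cP_\e,\cQ_\e,\cK_\e)(\bar\Psi,\bar u)+(r_1,r_2,r_3),
\]
the first equation in $\omega$ and the other two on $\Sigma$. Moreover,
\[
\|h\|_{L^\infty H^{s,2}}+\|\partial_th-r_3\|_{L^\infty H^{s,1}}+\|w\|_{\bU^s}+\|\cS_\e(\Psi,u)-\cS_\e(\bar\Psi,\bar u)\|_{L^\infty H^{s,1}}\le C\delta .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the iteration.} By \eqref{eq:cof},
\[
\cK_\e(\Psi,u)-\cK_\e(\bar\Psi,\bar u)=\zeta\partial_th-\Phi(y,\bar a,(h,Z'h,w)),
\]
where $\Phi$ is as in Lemma \ref{lem:HJ} and $\bar a=(N,\partial_tN,Z'N,\partial_t\bar\Psi,Z'\bar\Psi,\bar u)$ is bounded in $\bV^s$. Let $w\in\bU^s$ be small with $w(0)=0$. Define $h$ by Lemma \ref{lem:HJ} with $r=r_3$. Then the third equation holds and $\det F\ge1/(2K)$. Lemma \ref{lem:stokes} gives $v=\cS_\e(\Psi,u)$, and the resulting $A,B_i$ satisfy the assumptions of Lemma \ref{lem:par}. Let $\hat w$ solve \eqref{eq:lin} with $L=0$, $\Lambda=\partial_uG(y,\bar F,\bar u)$ and
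\begin{align*}
\varphi_i&=d_i\dve((A-\bar A)\nae\bar u_i)-(B_i-\bar B_i)\cdot\nae\bar u_i+f_i(u)-f_i(\bar u)+r_{1,i},\\
\psi&=-(\gamma-\bar\gamma)\cdot Z'\bar u+G(y,F,u)-G(y,\bar F,\bar u)-\Lambda w+r_2 .
\end{align*}
A fixed point of $w\mapsto\hat w$ satisfies the first two equations too.

\emph{Step 2: differences.} We compare two states, with indices $1$ and $2$, in two cases.
\begin{enumerate}[label=(\alph*)]
\item State $2$ is the reference state, that is $w_2=\hat w_2=0$ and $h_2=0$. We put $\sigma=s$, $r'=r$ and $\delta'=\delta$.
\item Both states come from Step 1. We put $\sigma=s-1$, $r'=0$ and $\delta'=0$.
\end{enumerate}
Let $\varrho\le1$ bound $\delta$ and the $\bU^s$-norms of $w_1,w_2,\hat w_2$. In both cases $\hat u_2:=\bar u+\hat w_2$ is bounded in $\bU^{\sigma+1}$. The function $\hat w_1-\hat w_2$ solves \eqref{eq:lin} with the coefficients of state $1$. Suppressing the species index and $y$, its data are $\varphi$ and $\psi'+\psi''+r_2'$, where
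\begin{align*}
\varphi&=d\dve((A_1-A_2)\nae\hat u_2)-(B_1-B_2)\cdot\nae\hat u_2+f(u_1)-f(u_2)+r_1',\\
\psi'&=-(\gamma_1-\gamma_2)\cdot Z'\hat u_2+G(F_1,u_1)-G(F_2,u_1),\\
\psi''&=G(F_2,u_1)-G(F_2,u_2)-\Lambda(w_1-w_2).
\end{align*}
Put $e(t):=\|w_1-w_2\|_{\bU^\sigma_t}+\delta'$. Lemmata \ref{lem:HJ} and \ref{lem:stokes} give, at time $t$,
\[
\|F_1-F_2\|_{\sigma,1}+\|v_1-v_2\|_{\sigma,1}\le Ce,\qquad\|\partial_t(\Psi_1-\Psi_2)\|_{\sigma,1}\le C(e+\|r_3'\|_{\sigma,1}).
\]
We apply Lemma \ref{lem:prod}. The part of $B_1-B_2$ containing $\partial_t\Psi$ is estimated in $H^{\sigma,1}$, and the rest in $H^{\sigma,0}$. This yields
\begin{align*}
\|\varphi-r_1'\|_{\sigma,0}&\le Ce\,(1+\|\hat u_2\|_{\sigma,2})+C\|r_3'\|_{\sigma,1},\\
\|\psi'\|_{\sigma,1}+\|\partial_t\psi'\|_{\sigma,0}&\le Ce\,(1+\|\partial_t\hat u_2\|_{\sigma+1,0}+\|\partial_tu_1\|_{\sigma,0})+C\|r_3'\|_{\sigma,1}.
\end{align*}
By the choice of $\Lambda$, the function $\psi''$ is $w_1-w_2$ times a factor of size $C\varrho$ in $\bW^\sigma$. Both $\psi'$ and $\psi''$ vanish at $t=0$. Let $\mu:=1+\|\bar u\|_{s,2}^2+\|\partial_t\bar u\|_{s+1,0}^2$, which is bounded in $L^1(0,T)$. Lemma \ref{lem:par} gives
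\begin{equation}\label{eq:contr}
\|\hat w_1-\hat w_2\|^2_{\bU^\sigma_t}\le C\Big(\delta'^2+\varrho^2e(t)^2+\int_0^t\mu e^2\Big).
\end{equation}

\emph{Step 3: the fixed point.} Define $[w]_\sigma^2:=\sup_t\exp(-\lambda\int_0^t\mu)\|w\|^2_{\bU^\sigma_t}$. For large $\lambda$ and small $\varrho$, \eqref{eq:contr} implies
\[
[\hat w_1-\hat w_2]_\sigma\le\tfrac12[w_1-w_2]_\sigma+C_1\delta' .
\]
On the set $\{w\in\bU^s:w(0)=0,\ [w]_s\le2C_1\delta\}$ we may take $\varrho=C\delta$. For small $\delta_0$ this set is invariant by case (a), and the map contracts $[\cdot]_{s-1}$ by case (b). The set is closed in $\bU^{s-1}$ by weak compactness, so there is a fixed point. The estimate follows from Lemmata \ref{lem:HJ} and \ref{lem:stokes}.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

We fix $s:=2m+1=2n+3$.

\begin{definition}
A solution $(\Psi_0,u_0)$ of Problem P$_M$ on $[0,T]$ is \emph{regular} if it belongs to $\bX^{s+3}\times\bU^{s+3}$ for $\e=0$, and if $S_0(t,x,y):=y+\Psi_0(t,x,y)$ embeds $\overline{Y^*}$ into $Y$ with positive Jacobian for all $(t,x)\in[0,T]\times\Omega$. We write $v_0:=\cS_0(\Psi_0,u_0)$ and $q_0:=P_0v_0$.
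\end{definition}

Every smooth solution with embedded cells is regular, however large the deformation.

\begin{proposition}\label{prop:local}
Under (A1)--(A3), Problem P$_M$ has a regular solution for some $T>0$.
\end{proposition}

\begin{proof}
We use Theorem \ref{thm:stab} with $\e=0$ and order $s+3$. The reference state is the time-independent pair $(\Psi^0,u^0)$, and $N=\bar\nn$. With a cut-off function $\chi$ equal to $1$ near $0$, take
\[
(r_1,r_2,r_3):=-\big(\cP_0,\ \chi(\rho/\sqrt T)\cQ_0,\ \cK_0\big)(\Psi^0,u^0).
\]
These functions do not depend on $t$, and $Z_k\rho=0$ on $\supp\zeta$. Hence $\delta^2\le C\sqrt T$ for $T\le1$. For small $T$ we obtain a solution. It is $C^1$-close to $\Psi^0$, so the cells are embedded.
\end{proof}

We now insert a regular solution into Problem P$_T$ for $\e>0$. The main obstacle is that $v_0\notin\cV_\e$. Unmarked norms refer to $\e$. Since $\|w\|_{H^{j,k}_\e}\le C\|w\|_{H_0^{j+k,k}}$, the pair $(\Psi_0,u_0)$ is bounded in $\bX^{s+1}\times\bU^{s+1}$ uniformly in $\e$. Quantities built from $\bar F:=I+\nae\Psi_0$ carry a bar, and those built from $F_0:=I+\nabla_y\Psi_0$ carry the index $0$.

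\begin{lemma}\label{lem:cons}
For a regular solution there are pressures $p_0\in L^\infty H^{s+4}(\Omega)$ and $\pi_0\in L^\infty H_0^{s+3,0}$ with
\begin{equation}\label{eq:twop}
\cA_0v_0+\nabla_y\pi_0+\nabla_xp_0=F_0^Tb(x,u_0).
\end{equation}
For small $\e>0$ and almost every $t$,
\begin{gather}
\|\bar\cA v_0+\nae(\pi_0+\e^{-1}p_0)-\bar F^Tb(x+\e\Psi_0,u_0)\|_{s,-1}\le C\e,\label{eq:res1}\\
\|\cS_\e(\Psi_0,u_0)-v_0\|_{s,1}\le C\e.\label{eq:res2}
\end{gather}
If $N$ is smooth and $N\cdot\nn_0>0$ on $\supp\zeta$, then $r:=(\cP_0-\cP_\e,\cQ_0-\cQ_\e,\cK_0-\cK_\e)(\Psi_0,u_0)$ satisfies
\begin{equation}\label{eq:res3}
\|(r_1,r_2)\|_{\bD^s}+\|r_3\|_{\bV^s}\le C\e .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the pressures.} Since $E$ is connected, $Y^*$ contains a closed curve whose lift joins a point $y$ to $y+e_j$. Mollifying its tangent measure gives $W_j\in C_c^\infty(Y^*)^n$ with $\dv_yW_j=0$ and $\int W_j\,dy=e_j$.

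By Lemma \ref{lem:stokes}, $v_0\in H_0^{s+3,1}$, and $\ell:=F_0^Tb-\cA_0v_0\in H_0^{s+3,-1}$ vanishes on $\cV_0$. Put $k_j(x):=\langle\ell(x,\cdot),W_j\rangle$, so that $k\in H^{s+3}(\Omega)^n$. Testing with $\sum_j\eta_j(x)W_j$, where $\dv_x\eta=0$, shows $k=\nabla_xp_0$. If $\chi\in\mathring H_0^n$ and $\dv_y\chi=0$, then $\chi-\sum_jW_j\int\chi_j\,dy\in\cV_0$. Hence $\langle\ell-k,\chi\rangle=0$, and (T1) gives $\ell-k=\nabla_y\pi_0$ with $\int\pi_0\,dy=0$. The inequality in (T1), applied successively to $Z^\beta\pi_0$, gives the regularity of $\pi_0$.

We have $\bar F-F_0=\e\nabla_x\Psi_0=O(\e)$ in $H^{s,1}$. So in \eqref{eq:res1} we may replace $\bar F$ by $F_0$, and $x+\e\Psi_0$ by $x$. After subtracting \eqref{eq:twop}, what remains is
\[
\e\nabla_x\pi_0-\e P_0^T\dve\big(J_0\nabla_xq_0\,A_0\big)-\e P_0^T\dv_x\big(J_0\nabla_yq_0\,A_0\big).
\]
This proves \eqref{eq:res1}.

\emph{Step 2: correction of the divergence.} For $\varphi$ with zero mean in $y$, let $w(x,\cdot)\in H_0^1(Y^*)^n$ be the solution of $\dv_yw=\varphi$ with least Dirichlet integral. We claim that $\|w\|_{H_0^{s,1}}\le C\|\varphi\|_{H_0^{s,0}}$. The generators from Lemma \ref{lem:stokes} satisfy $\dv_y\cL_kw=\dv_y(z_k\varphi)$ for $k\le n$, and they commute with $\dv_y$ for $k>n$. By (T1), $\cL^\beta w$ is therefore a solenoidal field $\chi$ plus a field of norm at most $C\|\varphi\|_{H_0^{|\beta|,0}}$. Since $w$ is orthogonal to solenoidal fields, the argument of Lemma \ref{lem:stokes} gives
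\[
|(\nabla_y\cL^\beta w,\nabla_y\chi)|\le C\|w\|_{H_0^{|\beta|-1,1}}\|\nabla_y\chi\| ,
\]
and the claim follows by induction. Thus $\cB\varphi:=w-\sum_jW_j\int w_j\,dy$ defines a right inverse $\cB:H_0^{s,0}\to H_0^{s,1}$ of $\dv_y$. It acts in $y$ only, and its values have zero trace and zero cell mean.

Let $\Pi$ be the projection onto the Fourier modes in $x$ of frequency at most $c/\e$. Consider the fields $\chi=\Pi\chi\in H_0^{s,1}$ with zero trace and $\dv_x\int\chi\,dy=0$. The operator $\mathcal T:=-\e\cB\dv_x$ maps this space into itself, with norm at most $1/2$ if $c$ is small. Define
\[
v^\sharp:=\sum_{k\ge0}\mathcal T^k\Pi v_0 .
\]
Then $\dv_yv^\sharp=-\e\dv_xv^\sharp$, so $v^\sharp\in\cV_\e$. On the range of $\Pi$ the norms for $\e$ and for $0$ are equivalent. Hence
\[
\|v^\sharp-v_0\|_{s,1}\le C\|\mathcal T\Pi v_0\|_{H_0^{s,1}}+\|(I-\Pi)v_0\|_{s,1}\le C\e\|v_0\|_{H_0^{s+1,1}}.
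\]
The gradient in \eqref{eq:res1} vanishes on $\cV_\e$. So Lemma \ref{lem:stokes}, applied to $\cS_\e(\Psi_0,u_0)-v^\sharp$, gives \eqref{eq:res2}.

\emph{Step 3: the other equations.} Suppressing the species index and $y$, we have
\begin{align*}
r_1&=d\dve\big((\bar A-A_0)\nae u_0+\e A_0\nabla_xu_0\big)+\e d\dv_x(A_0\nabla_yu_0)\\
&\qquad-(\bar B-B_0)\cdot\nae u_0-\e B_0\cdot\nabla_xu_0,\\
r_2&=-\e\Big(\zeta\nu_0+\sum_k\gamma_{0,k}z_k\Big)\cdot\nabla_xu_0-(\bar\gamma-\gamma_0)\cdot Z'u_0+G(\bar F,u_0)-G(F_0,u_0).
\end{align*}
Here $\bar F-F_0=O(\e)$ in $\bW^s$, and $\bar B-B_0=O(\e)$ in $L^\infty H^{s,0}$ by \eqref{eq:res2}. By \eqref{eq:cof}, $r_3$ is the difference of two values of a smooth function of $(y,N,\partial_t\Psi_0,u_0,Z'\Psi_0)$. The last arguments differ by $\e z_k\cdot\nabla_x\Psi_0=O(\e)$ in $\bV^s$. Lemma \ref{lem:prod} now gives \eqref{eq:res3}.
\end{proof}

We can now prove the main result. For a profile $w$ we write $w^\e(t,x):=w(t,x,x/\e)$, and $\|\cdot\|_\infty$ is the norm of $L^\infty((0,T)\times\Oe)$.

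\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let Problem P$_M$ have a regular solution on $[0,T]$. There are $\e_0,C>0$ such that for $\e\le\e_0$ Problem P has a unique solution on $[0,T]$. Its transformation can be chosen so that
\begin{align*}
\big\|\e^{-1}(S_\e-x)-\Psi_0^\e\big\|_\infty+\|\nabla S_\e-(\nabla_yS_0)^\e\|_\infty+\|\e^{-1}\partial_tS_\e-(\partial_tS_0)^\e\|_\infty&\le C\e,\\
\|\tilde u_\e\circ S_\e-u_0^\e\|_\infty+\|\tilde q_\e\circ S_\e-q_0^\e\|_\infty&\le C\e,\\
\|\e\nabla(\tilde u_\e\circ S_\e)-(\nabla_yu_0)^\e\|_{L^2((0,T),L^\infty(\Oe))}+\|\tilde p_\e\circ S_\e-p_0\|_{L^\infty((0,T),L^2(\Oe)/\R)}&\le C\e .
\end{align*}
\end{theorem}

\begin{proof}
\emph{Step 1: the profiles.} By Lemma \ref{lem:prod}(i), $F_0$ is continuous on $[0,T]\times\overline\omega$. Let $N$ be a smooth uniform approximation of $\nn_0$. By Lemma \ref{lem:cons}, Theorem \ref{thm:stab} applies for small $\e$ to $(\bar\Psi,\bar u)=(\Psi_0,u_0)$ and the residual $r$, with $\delta\le C\e$. We obtain a solution $(\Psi,u,v)$ of Problem P$_T$ with
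\begin{equation}\label{eq:prof}
\|\Psi-\Psi_0\|_{L^\infty H^{s,2}}+\|\partial_t(\Psi-\Psi_0)\|_{L^\infty H^{s,1}}+\|u-u_0\|_{\bU^s}+\|v-v_0\|_{L^\infty H^{s,1}}\le C\e .
\end{equation}
Put $S_\e:=x+\e\Psi^\e$, $\tilde u_\e\circ S_\e:=u^\e$ and $\tilde q_\e\circ S_\e:=(Pv)^\e$. Since $H^{m,1}\subset C^0(\overline\omega)$, \eqref{eq:prof} contains all the stated estimates except the one for the pressure.

\emph{Step 2: $S_\e$ is an embedding.} By compactness, the lifted maps satisfy $|S_0(t,x,y)-S_0(t,x,y')|\ge c|y-y'|$ on $\overline E$. As $E$ is smooth, periodic and connected, its inner distance is at most $C|y-y'|$. The function $\Psi_0$ is Lipschitz in $x$, and $|\nae(\Psi-\Psi_0)|\le C\e$. Hence
\[
|y+\Psi(t,\e y,y)-y'-\Psi(t,\e y',y')|\ge(c-C\e)|y-y'| .
\]

\emph{Step 3: restriction to the leaf $x=0$.} If $w\in H^{m,k}$, then $x\mapsto w(x+\e\,\cdot,\cdot)$ is in $H^m(\Omega,H^k(E_\e))$ and thus continuous. Equations which hold on almost every leaf therefore hold on the leaf $x=0$. This covers \eqref{eq:PT}. For \eqref{eq:stokes}, take a solenoidal $\chi\in C_c^\infty(E_\e)^n$ and $\eta\in C^\infty(\Omega)$, and test with
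\[
\sum_{k\in\Z^n/\e^{-1}\Z^n}\eta(x-\e(y+k))\,\chi(y+k)\in\cV_\e .
\]
This gives the Stokes system on each leaf, and (T1) provides $\tilde p_\e$. So we have solved Problem P. The interface has the regularity required in Definition \ref{def:sol}, since $s\ge m+3$.

For uniqueness we check the assumptions of Proposition \ref{prop:unique}. The function $Z'u$ is bounded, and $\nae u\in L^2L^\infty$. By \eqref{eq:slice}, $|\partial_tu|$ is bounded by a square integrable function of $(t,\rho(y))$. With the trace inequality on the level sets of $\rho$, this gives \eqref{eq:extra}.

\emph{Step 4: the pressure.} By \eqref{eq:res1}, \eqref{eq:prof} and Lemma \ref{lem:stokes},
\[
\ell:=\cA v+\nae(\pi_0+\e^{-1}p_0)-F^Tb(x+\e\Psi,u)=O(\e)\quad\text{in }H^{m,-1}.
\]
The Riesz map of $\mathring H_\e$ commutes with $\partial_{x_k}$. Hence $\ell=\ell_0+\dve\ell_1$ with $\ell_0,\ell_1=O(\e)$ in $H^m(\Omega,L^2(Y^*))\subset L^2(Y^*,C^0(\Omega))$. Their restrictions to the leaf $x=0$ are thus $O(\e)$ in quadratic mean. On this leaf,
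\[
\varpi:=\pi_0+\e^{-1}(p_0-\tilde p_\e\circ S_\e)\qquad\text{satisfies}\qquad\nabla\varpi=\ell_0+\dv\ell_1 .
\]
Cover $E$ by the integer translates of finitely many bounded Lipschitz subdomains. By (T1), the local norms of $\ell_0,\ell_1$ bound the oscillation of $\varpi$ on each of them, and also the differences of its means on overlapping ones. Since $E$ is connected, the discrete Poincar\'e inequality on $\Z^n/\e^{-1}\Z^n$ applies to these means, with constant $C/\e$. So $\varpi$ is bounded in quadratic mean, up to a constant. Multiplication by $\e$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
\begin{enumerate}[label=(\roman*)]
\item Regular solutions of Problem P$_M$ are unique up to the parametrization of the cells. Indeed, let $x_\e\in\e\Z^n$ tend to $x$. By Theorem \ref{thm:main}, the cell and the fields at $x$ are the local limits of the unique microscopic solution in the variable $(\,\cdot-x_\e)/\e$.
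\item The rate $\e$ is sharp. Take $M=1$, $f=g=R=0$, $b=e_1$, $\Psi^0=0$ and $u^0=\cos2\pi x_1$. Then $u_0=u^0$ and $\tilde q_\e=q_0(x/\e)$, and $k:=\int q_{0,1}\,dy=\int|\nabla q_0|^2dy>0$. Testing the transport equation with $\sin2\pi x_1$ and using Theorem \ref{thm:main} gives
\[
\int_{\Oe}(\tilde u_\e(t)-u_0)\sin2\pi x_1\,dx=\pi kt\,\e+O(\e^2).
\]
\end{enumerate}
\end{remark}

\subsection{Global solutions near a chemical equilibrium}

We call $u_*\in\R^M$ a \emph{stable equilibrium} if $f$, $g$ and $R$ vanish at $u_*$ for all $\nu$, and
\[
f'(u_*)\xi\cdot\xi\le0,\qquad\partial_ug(u_*,\nu)\xi\cdot\xi<0\qquad(\xi\neq0).
\]
This holds in Example \ref{ex}. In the next result the initial geometry and the force are arbitrary, and precipitation and dissolution may occur side by side.

\begin{theorem}\label{thm:global}
Assume (A1)--(A3) and let $u_*$ be a stable equilibrium. There is $\delta_*>0$ such that, if $\|u^0-u_*\|_{C^{2n+9}}\le\delta_*$, Problem P$_M$ has a regular solution for every $T$, and Theorem \ref{thm:main} holds with $\e_0$ and $C$ independent of $T$.
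\end{theorem}

\begin{proof}
We may assume $u_*=0$ and $T\ge1$. No constant below depends on $T$ or on the small number $\e\ge0$. Steps 1 and 2 hold for the order $s$ and equally for $s+3$. We seek $\Psi=\Psi^0+hN$ with $N:=\cof(I+\nabla_y\Psi^0)\nu_0$.

\emph{Step 1: a linear estimate.} Let $\sup_t(\|h\|_{s,2}+\|\partial_th\|_{s,1})$ be small, and let $v(t)\in\cV_\e$ be bounded in $H^{s,1}$. Consider \eqref{eq:lin} with the corresponding $A,B_i$, with $L=f'(0)+\kappa I$ and with $\Lambda=\partial_uG(y,F,0)$. Multiply by $Jw$ and integrate. The term with $v$ vanishes. The terms with $\partial_t\Psi$ are bounded by $C\|\partial_th\|_{s,1}\|w\|_{0,1}^2$. The term with $\Lambda$ is
\[
-\int_\Sigma|\nn|\,\partial_ug(0,\nu)w\cdot w\ge c\|w\|^2_{L^2(\Sigma)} .
\]
By Lemma \ref{lem:prod}(i) we can thus fix $\kappa>0$ such that
\[
\frac d{dt}\int_\omega J|w|^2+c\|w\|_{0,1}^2\le C(\|\varphi\|^2+\|\psi\|_{0,1}^2).
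\]
We apply this to $Z^\beta w$ and use \eqref{eq:comP}. We also apply Lemma \ref{lem:par} to $\chi(t)w$, with cut-off functions $\chi$ on overlapping intervals of length at most two, and sum. For $j\le s$ the two results are
\[
\int_0^T\|w\|_{j,1}^2\le C\|(\varphi,\psi)\|^2_{\bD^j}+C\int_0^T\|w\|^2_{j-1,2},\qquad\|w\|^2_{\bU^j}\le C\|(\varphi,\psi)\|^2_{\bD^j}+C\int_0^T\|w\|_{j,0}^2 .
\]
By induction, $\|w\|_{\bU^j}\le C\|(\varphi,\psi)\|_{\bD^j}$.

\emph{Step 2: global existence.} Put $|u|_j:=\|e^{\kappa t}u\|_{\bU^j}$, and let $u(0)=u^0$ and $|u|_s\le\delta$. Define $h$ by
\[
\partial_th=H:=\zeta|\nn|R(u,\nu)/(N\cdot\nn),\qquad h(0)=0 .
\]
The function $H$ vanishes at $u=0$, and so do its derivatives in all arguments other than $u$. Hence, in the proof of Lemma \ref{lem:HJ}, the transport coefficient and the sources are bounded in $H^{s-1,2}$ by $C\|u\|_{s,2}$. In the equation for $h_1-h_2$, the coefficients of $h_1-h_2$ and $Z'(h_1-h_2)$ are bounded by $C(\|u_1\|_{s,2}+\|u_2\|_{s,2})$. Since $\int_0^T\|u\|_{j,2}\le C|u|_j$, \eqref{eq:transport} gives
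\begin{equation}\label{eq:hglob}
\begin{aligned}
\sup_t(\|h\|_{s,2}+\|\partial_th\|_{s,1})&\le C|u|_s,\\
\sup_t(\|h_1-h_2\|_{s-1,2}+\|\partial_t(h_1-h_2)\|_{s-1,1})&\le C|u_1-u_2|_{s-1}.
\end{aligned}
\end{equation}
Let $v=\cS_\e(\Psi,u)$. Let $\hat u$ have initial value $u^0$ and solve the equations in \eqref{eq:lin} with $L=f'(0)$, the above $\Lambda$, and the data $f(u)-f'(0)u$ and $G(y,F,u)-\Lambda u$. These data are quadratic in $u$. Step 1, applied to $e^{\kappa t}(\hat u-\chi(t)u^0)$ with a compactly supported $\chi$ and $\chi(0)=1$, gives
\[
|\hat u|_s\le C_2(\delta_*+\delta^2).
\]
In the problem for $\hat u_1-\hat u_2$, each difference of coefficients multiplies $\hat u_2$ or one of its derivatives, as in Step 2 of the proof of Theorem \ref{thm:stab}. The other data are differences of the quadratic terms. By \eqref{eq:hglob}, Lemma \ref{lem:stokes} and Step 1,
\begin{equation}\label{eq:cglob}
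|\hat u_1-\hat u_2|_{s-1}\le C(\delta+|\hat u_2|_s)\,|u_1-u_2|_{s-1}.
\end{equation}
For $\delta=2C_2\delta_*$ and small $\delta_*$ there is a fixed point. With $\e=0$ and order $s+3$ this is a regular solution $(\Psi^0+h_0N,u_0)$. With $\e>0$ and order $s$ it is a solution $(\Psi^0+hN,u)$ of Problem P$_T$.

\emph{Step 3: the error.} The bounds \eqref{eq:res1} and \eqref{eq:res2} hold at each fixed time, and hence uniformly in $T$. The pair $(h_0,u_0)$ solves the equations of Step 2 for $\e$ up to the residuals $r_1,r_2$ of Lemma \ref{lem:cons} and the difference $r_3$ between the functions $H$ for $0$ and for $\e$. Every term in these residuals has a factor $O(\e)$ and a factor $u_0$ or a derivative of $u_0$. So \eqref{eq:res3} holds for $e^{\kappa t}r$. We repeat the difference estimates for $(h,u)$ and $(h_0,u_0)$. The residuals add $C\e$ to the right sides of the second line of \eqref{eq:hglob} and of \eqref{eq:cglob}. Thus
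\[
|u-u_0|_{s-1}\le C\delta|u-u_0|_{s-1}+C\e .
\]
This gives \eqref{eq:prof} with $s-1\ge m$ in place of $s$, uniformly in $T$. The rest of the proof of Theorem \ref{thm:main} applies unchanged.
\end{proof}

\subsection{Transformation to the evolving cells}

Let $Y(t,x):=S_0(t,x,Y^*)$, with boundary $\Gamma(t,x)$ and normal velocity $V_0$. Let $\tilde u_0$, $\tilde q_0$ and $\tilde p_1$ be the push-forwards of $u_0$, $q_0$ and $\pi_0-\Psi_0\cdot\nabla_xp_0$ under $S_0(t,x,\cdot)$. By the chain rule and \eqref{eq:twop}, Problem P$_M$ becomes
\begin{equation}\label{eq:limit}
\begin{aligned}
\partial_t\tilde u_{0,i}-\nabla_y\cdot(d_i\nabla_y\tilde u_{0,i}-\tilde q_0\tilde u_{0,i})&=f_i(\tilde u_0)&&\text{in }Y(t,x),\\
-\Delta_y\tilde q_0+\nabla_y\tilde p_1=b(x,\tilde u_0)-\nabla_xp_0,\qquad\nabla_y\cdot\tilde q_0&=0&&\text{in }Y(t,x),\\
d_i\nabla_y\tilde u_{0,i}\cdot\nu=g_i(\tilde u_0,\nu),\qquad\tilde q_0&=0&&\text{on }\Gamma(t,x),\\
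V_0&=R(\tilde u_0,\nu)&&\text{on }\Gamma(t,x),
\end{aligned}
\end{equation}
with periodic conditions in $y$. The mean velocity is
\[
\bar q:=\int_{Y(t,x)}\tilde q_0\,dy=\int_{Y^*}(I+\nabla_y\Psi_0)v_0\,dy=\int_{Y^*}v_0\,dy ,
\]
so it is solenoidal in $x$. Let $w_j$ be the periodic no-slip Stokes velocity in $Y(t,x)$ with force $e_j$. Testing the second line of \eqref{eq:limit} with $w_j$ gives Darcy's law,
\begin{equation}\label{eq:darcy}
\nabla_x\cdot\bar q=0,\qquad\bar q_j=\int_{Y(t,x)}b(x,\tilde u_0)\cdot w_j\,dy-(\mathbf K\nabla_xp_0)_j,\qquad\mathbf K_{ij}:=\int_{Y(t,x)}\nabla w_i:\nabla w_j\,dy .
\end{equation}
The system \eqref{eq:limit}--\eqref{eq:darcy} does not refer to any transformation.

\section{Conclusion}\label{sec:concl}

We have justified a two-scale model for flow, reaction and pore evolution when the concentration varies inside each pore and the walls follow a pointwise law. The transformation $S_\e$, whose bounds and convergence are assumed in \cite{GNP}, is constructed here together with the solution. Every time interval of regularity of the limit model is inherited by the microscopic problem for small $\e$, and the error is of order $\e$ in every pore.

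Three questions remain open. We do not continue the solutions through corners or changes of topology. We do not treat an outer boundary, where a boundary layer of the flow would change the adjacent pores at leading order. Finally, the solid is rigid and the reactions preserve volume; the coupling to elasticity, also mentioned in \cite{GNP}, is not covered.

\end{document}
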